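# A short proof of the quantitative Pansu and Mitchell theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Donne, Nicolussi Golo and Tettamanti bounded the difference between a left-invariant geodesic distance on a Lie group and its Carnot limit, both at infinity and at the identity. We give one short proof of both theorems, with the same exponents. The idea is to run a single curve in the product of the group with its Carnot limit, and to measure its speed in a norm that magnifies the distance from the diagonal. We use no Baker–Campbell–Hausdorff expansion and no Grönwall inequality, and we assume neither Guivarc'h's theorem nor the Ball–Box theorem.

## 1. The theorem

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$. The *control* of an absolutely continuous curve $\gamma:[0,1]\to G$ is its left-translated velocity $\gamma^{-1}\dot\gamma$. A starting point and an integrable control determine a unique curve, and we say that the control *steers* $\gamma(0)$ to $\gamma(1)$.

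Let $\Delta$ be a subspace that generates $\mathfrak g$, and let $F$ be a norm on $\Delta$. A *horizontal control* is a map $u\in L^1([0,1],\Delta)$, and its length is $L(u)=\int_0^1F(u)$. The distance $d(g,h)$ is the infimum of the lengths of horizontal controls steering $g$ to $h$. By Berestovskii [Ber], every left-invariant geodesic distance inducing the manifold topology has this form. For $p,q\in\mathfrak g$ we abbreviate $d(\exp p,\exp q)$ to $d(p,q)$.

Fix a linear decomposition $\mathfrak g=D_1\oplus\dots\oplus D_s$, and put $D_j=0$ for all other $j$. Write $x_j$ for the component of $x$ in $D_j$, and $D_{\le j}$, $D_{\ge j}$ for the partial sums. We treat two cases together.

- **(A) Asymptotic case.** $G$ is simply connected and nilpotent, and $D_{\ge j}$ is the $j$-th term of the lower central series of $\mathfrak g$.
- **(T) Tangent case.** $D_{\le j}$ is the span of the brackets of at most $j$ elements of $\Delta$. In particular, $D_1=\Delta$.

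In both cases the formula
$$[x,y]_0=[x,y]_{i+j}\qquad(x\in D_i,\ y\in D_j)$$
defines the associated graded Lie algebra $\mathfrak g_0$, which is generated by $D_1$. Its simply connected group is $G_0=(\mathfrak g,*)$, written in exponential coordinates. Let $d_0$ be the distance on $G_0$ defined by $D_1$ and the norm
$$F_0(v)=\min\{F(u):u\in\Delta,\ u_1=v\}.$$
This is Pansu's limit metric $d_\infty$ in case (A), and the tangent metric in case (T). Put $\rho(x)=d_0(0,x)$.

The exponents of [LNT] are defined as follows. The number $\alpha$ is the supremum of the integers $a\ge1$ such that, for all $j_1,\dots,j_k\geq 1$, with $n=j_1+\dots+j_k$:

- in case (A), $[D_{j_1},\dots,D_{j_k}]\subseteq D_n\oplus D_{\ge n+a}$, and also $\Delta\subseteq D_1\oplus D_{\ge1+a}$;
- in case (T), $[D_{j_1},\dots,D_{j_k}]\subseteq D_n\oplus D_{\le n-a}$.

The value $a=1$ always qualifies. An ideal $\mathfrak i$ of $\mathfrak g$ is a *Carnot quotient ideal* if $\Delta\subseteq D_1+\mathfrak i$ and the images $\bar D_j$ stratify $\mathfrak g/\mathfrak i$. In particular,
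$$\mathfrak g/\mathfrak i=\bigoplus_j\bar D_j,\qquad[\bar D_i,\bar D_j]\subseteq\bar D_{i+j}.$$
The number $\beta\in\{0,\dots,s\}$ is the least integer such that $D_{\le\beta}$ contains a Carnot quotient ideal.

If $[\cdot,\cdot]=[\cdot,\cdot]_0$ and $\Delta=D_1$, then $\alpha=\infty$, $\beta=0$, and $d=d_0$ (near the origin, in case (T)). We exclude this trivial case.

**Theorem** ([LNT, Theorems 1.1 and 1.2]). *For $p,q\in\mathfrak g$, put $R=\max\{\rho(p),\rho(q)\}$.*

**(A)** *There is $C>0$ such that, whenever $R\ge1$,*
$$|d(p,q)-d_0(p,q)|\le CR^{1-\alpha/\beta}.$$

**(T)** *Let $K\subset\mathfrak g$ be a compact neighbourhood of $0$ on which $\exp$ is injective and has invertible differential. There is $C>0$ such that, for all $p,q\in K$,*
$$-C\,d(p,q)^{1/\beta}R^{1+(\alpha-1)/\beta}\le d(p,q)-d_0(p,q)\le C\,d_0(p,q)^{1/\beta}R^{1+(\alpha-1)/\beta}$$
*and $|d(p,q)-d_0(p,q)|\le CR^{1+\alpha/\beta}$.*

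In [LNT], part (T) is stated on a bounded neighbourhood of the identity and proved on a sufficiently small ball. We prove that case in Section 5 and pass to every $K$ as above in Section 6. Some restriction on the neighbourhood is necessary. On the round sphere $S^3=SU(2)$, if $q=-p$ and $F(p)\to\pi$, then $d(p,q)\to0$ while $d_0(p,q)\to2\pi$.

## 2. Earlier work and what is new

The qualitative theorems are due to Pansu [P] and Mitchell [M]. The error $O(R^{1-1/s})$ at infinity is due to Breuillard and Le Donne [BL]. Bellaïche [Bel] proved the local estimate with $(1,s)$ in place of $(\alpha,\beta)$. Sharper bounds hold for special classes of step-two groups [T, LNNR]. The theorem above is the best general result I know, and [LNT] contains the only earlier proof of it that I know.

That proof treats (A) and (T) separately. In each case it:

1. builds families of rescaled group laws and metrics;
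2. compares their Baker–Campbell–Hausdorff series term by term;
3. confines two curves to a compact set and applies a Grönwall lemma;
4. shows, by a second differential equation, that the curves agree modulo $\mathfrak i$.

It also takes as inputs Guivarc'h's theorem [Gu] in case (A), and the Ball–Box theorem for $G$ in case (T). The proof of the weaker bound in [BL] likewise rests on the Baker–Campbell–Hausdorff formula and a Grönwall lemma.

**What is new here is the proof.** Its main ingredient is a norm on the fibre product $\mathfrak g\times_{\mathfrak g/\mathfrak i}\mathfrak g_0$, which is submultiplicative by a three-term identity (Lemma 2). A speed bound for one curve in this norm replaces steps 1–4, in both cases at once. The resulting estimate also yields the recursion $m(t)\le t+m(t/2)$, where $m(t)$ is the $d$-radius of the $d_0$-ball of radius $t$. This replaces the two quoted theorems.

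Several ideas are borrowed. Using the same control in both groups is the classical strategy [P, Bel, BL]. The exponents and the use of the ideal $\mathfrak i$ come from [LNT]. Weighted comparisons of the two Lie structures go back to Goodman [Go] and Cornulier [C]. The relation between Carnot quotient ideals and bracket defects is studied in [ST]. Halving the error repeatedly is a known way to prove the local Ball–Box theorem [Bel, J], and Lemma 1 is a standard estimate.

Beyond the facts used to state the theorem, and existence and uniqueness for ordinary differential equations, we use two textbook results.

- **Chow–Rashevskii** (see [L]). The distances $d$ on $G$ and $d_0$ on $G_0$ are finite and induce the manifold topologies.
- **The differential of $\exp$** [H, Ch. II, Theorem 1.7]. In any Lie group, the control of the curve $\exp a(t)$ is $J(a)\dot a$, where
$$J(a)=\sum_{n\ge0}\frac{(-\operatorname{ad}_a)^n}{(n+1)!}.\tag{1}$$

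## 3. Conventions and three observations

Fix a Carnot quotient ideal $\mathfrak i\subseteq D_{\le\beta}$. Fix a norm on $\mathfrak g$ with $|x|=\sum_j|x_j|$. After multiplying it by a large constant, we may assume that
$$|[x,y]|\le\tfrac13|x||y|\quad\text{and}\quad\exp\text{ is injective on }\{|x|<1\}.$$
The constants in $\lesssim$ and $\asymp$ depend only on the data fixed so far.

**Defects lie in $\mathfrak i$.** By a *defect* we mean a vector $[x,y]-[x,y]_0$ with $x\in D_i$ and $y\in D_j$, or a vector $u-u_1$ with $u\in\Delta$. Each has the form $z-z_n$ with $z\in D_n+\mathfrak i$. Since the sum of the $\bar D_j$ is direct, $z-z_n\in\mathfrak i$. So the two brackets agree modulo $\mathfrak i$, and $\mathfrak i$ is an ideal for both.

Some defect is nonzero, so $\alpha<\infty$ and $\beta\ge1$. In case (A), this defect lies in $D_{\ge1+\alpha}\cap D_{\le\beta}$, so $\alpha<\beta$.

**Size in $G_0$.** We have
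$$\rho(x)\asymp\max_j|x_j|^{1/j}.\tag{2}$$
Indeed, both sides are continuous and positive on the compact set where the right side equals $1$. Both are multiplied by $t$ under the automorphism $x\mapsto\sum_jt^jx_j$ of $G_0$, for $t>0$.

**The same controls compute both distances.** We have
$$d_0(p,q)=\inf\{L(u):u\text{ is horizontal and }u_1\text{ steers }p\text{ to }q\text{ in }G_0\}.\tag{3}$$
The inequality $\le$ holds because $F_0(u_1)\le F(u)$. Conversely, write $v\in L^1([0,1],D_1)$ as a simple function plus a remainder that is small in $L^1$. Lift each value of the simple function to a vector of $\Delta$ with the same norm. Lift the remainder by a fixed linear right inverse of the projection $\Delta\to D_1$. This gives $u$ with $u_1=v$ and with $L(u)$ arbitrarily close to $\int F_0(v)$.

## 4. Two lemmas on norms

A *Lie norm* on a Lie algebra is a norm satisfying $\|[a,b]\|\le\|a\|\|b\|$. The point of the first lemma is that its constants do not depend on the Lie norm.

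**Lemma 1.** *Let $H$ be a Lie group, and let $\mathfrak h$ be a subalgebra of its Lie algebra, equipped with a Lie norm.*

**(a)** *Suppose $a\in\mathfrak h$ and $u\in L^1([0,1],\mathfrak h)$ satisfy $\|a\|+4\int\|u\|<1$. Then $u$ steers $\exp a$ to $\exp b$ for some $b\in\mathfrak h$ with $\|b-a\|\le4\int\|u\|$.*

**(b)** *Suppose $a,b\in\mathfrak h$ have norm at most $1$, that $b-a$ lies in an ideal $\mathfrak j$ of $\mathfrak h$, and that $\|b-a\|<1/8$. Then $\exp b=\exp a\exp w$ for some $w\in\mathfrak j$ with $\|w\|\le8\|b-a\|$.*

*Proof.* For $z\in\mathfrak h$ with $\|z\|\le1$, formula (1) gives $\|J(z)-I\|\le e-2<3/4$ on $\mathfrak h$. Hence $\|J(z)\|\le2$ and $\|J(z)^{-1}\|\le4$.

(a) Solve $\dot z=J(z)^{-1}u$ in the open unit ball of $\mathfrak h$, with $z(0)=a$. Since $\|\dot z\|\le4\|u\|$, the solution stays in a smaller closed ball, so it exists on $[0,1]$. The curve $\exp z$ has control $u$. Take $b=z(1)$.

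(b) The curve $\exp(a+t(b-a))$ has control $J(a+t(b-a))(b-a)$. This lies in $\mathfrak j$ and has norm at most $2\|b-a\|$. The same control steers the identity to $(\exp a)^{-1}\exp b$. Apply (a) to the subalgebra $\mathfrak j$, starting at $0$. ∎

Call $r$ a *scale* if $r\ge1$ in case (A), and if $0<r\le1$ in case (T). For a scale $r$, put
$$\|x\|_r=\sum_jr^{-j}|x_j|,\qquad\eta=\eta(r)=\begin{cases}r^{-\alpha}&\text{in case (A)},\\ r^{\alpha}&\text{in case (T)}.\end{cases}$$
Thus $\eta\le1$. Define
$$\mathfrak k=\{(x,y)\in\mathfrak g\times\mathfrak g_0:\ x-y\in\mathfrak i\},$$
$$N_r(x,y)=\max\{\|x\|_r,\ \|y\|_r,\ \eta^{-1}\|x-y\|_r\}.$$

**Lemma 2.** *For every scale $r$, the norm $\|\cdot\|_r$ is a Lie norm on both $\mathfrak g$ and $\mathfrak g_0$. The space $\mathfrak k$ is a subalgebra of $\mathfrak g\times\mathfrak g_0$, and $N_r$ is a Lie norm on it. For $u\in\Delta$, we have $(u,u_1)\in\mathfrak k$ and $N_r(u,u_1)\le|u|/r$.*

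*Proof.* Let either $z\in\Delta$ and $n=1$, or $z\in[D_i,D_j]$ and $n=i+j$. By the definition of $\alpha$, if $k\ne n$ and $z_k\ne0$, then $r^{-k}\le\eta r^{-n}$. Therefore
$$\|z_n\|_r\le\|z\|_r\le r^{-n}|z|,\qquad\|z-z_n\|_r\le\eta r^{-n}|z|.$$
Since defects lie in $\mathfrak i$, this proves the last assertion. By bilinearity it also gives, for all $x,y\in\mathfrak g$,
$$\|[x,y]\|_r,\ \|[x,y]_0\|_r\le\tfrac13\|x\|_r\|y\|_r,\qquad\|[x,y]-[x,y]_0\|_r\le\tfrac\eta3\|x\|_r\|y\|_r.$$
This proves the first assertion. Finally, for $(x,y),(x',y')\in\mathfrak k$,
$$[x,x']-[y,y']_0=[x-y,x']+[y,x'-y']+\big([y,y']-[y,y']_0\big).$$
Each of the three terms on the right lies in $\mathfrak i$ and has $\|\cdot\|_r$-norm at most $\frac\eta3N_r(x,y)N_r(x',y')$. So $\mathfrak k$ is a subalgebra and $N_r$ is a Lie norm. ∎

## 5. Proof of the theorem

Put
$$E(r,\ell)=r\left(\frac{\eta(r)\,\ell}{r}\right)^{1/\beta},\qquad m(t)=\sup\{d(0,w):\rho(w)\le t\}.$$
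The function $m$ is nondecreasing. By (2) and the Chow–Rashevskii theorem, it is finite and tends to $0$ as $t\to0$.

### Step 1. One curve in $G\times G_0$

*There are constants $c,C_1>0$ such that, for every scale $r$ and all $p,q$ with $\rho(p),\rho(q)\le cr$,*
$$d_0(p,q)\le d(p,q)+C_1E\big(r,d(p,q)\big)\qquad\text{if }d(p,q)<cr,\tag{4}$$
$$d(p,q)\le d_0(p,q)+m\big(C_1E(r,d_0(p,q))\big)\qquad\text{if }d_0(p,q)<cr.\tag{5}$$

Let $u$ be a horizontal control with $L(u)\le cr$, and put $\lambda=r^{-1}\int|u|$. Then $\lambda\lesssim L(u)/r$. By this and (2), we can choose $c$, independently of $r$, so that
$$\|p\|_r,\ \|q\|_r\le\tfrac12,\qquad\lambda\le\tfrac1{40}.$$

Apply Lemma 1(a) in $G\times G_0$ to $(\mathfrak k,N_r)$, with starting point $(p,p)$ and control $(u,u_1)$. We obtain $(x,y)\in\mathfrak k$ such that $u$ steers $\exp p$ to $\exp x$ in $G$, the control $u_1$ steers $p$ to $y$ in $G_0$, and $N_r(x-p,y-p)\le4\lambda$. In particular,
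$$\|x\|_r,\ \|y\|_r<1,\qquad x-y\in\mathfrak i,\qquad\|x-y\|_r\le4\eta\lambda<\tfrac18.$$

Lemma 1(b), applied in $G$ and in $G_0$, gives $w,w'\in\mathfrak i$ with
$$\exp y=\exp x\exp w,\qquad y=x*w',\qquad\|w\|_r,\ \|w'\|_r\le\tau:=32\eta\lambda<1.$$
For $j>\beta$ we have $w_j=0$. For $j\le\beta$ we have $|w_j|^{1/j}\le r\tau^{1/j}\le r\tau^{1/\beta}$. The same holds for $w'$, so (2) gives
$$\rho(w),\ \rho(w')\lesssim E(r,L(u)).\tag{6}$$

To prove (4), choose $u$ steering $\exp p$ to $\exp q$. Then $x=q$. Indeed, $\exp$ is injective in case (A), while in case (T) we have $|x|\le\|x\|_r<1$ and $|q|\le\|q\|_r<1$. Hence
$$d_0(p,q)\le d_0(p,y)+d_0(y,x)\le L(u)+\rho(w').$$
Use (6) and let $L(u)\to d(p,q)$.

To prove (5), we may assume $p\ne q$. By (3), choose $u$ with $y=q$ and $L(u)\le\min\{cr,2d_0(p,q)\}$. Then
$$d(p,q)\le d(p,x)+d(x,y)\le L(u)+m(\rho(w)),$$
and $\rho(w)\lesssim E(r,d_0(p,q))$ by (6). Let $L(u)\to d_0(p,q)$.

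### Step 2. Bounding $m$

Suppose $r=2t/c$ is a scale. Apply (5) with $p=0$, and take the supremum over $\rho(q)\le t$:
$$m(t)\le t+m\big(C_1E(2t/c,t)\big).$$
The ratio $E(2t/c,t)/t$ is a constant multiple of $\eta(2t/c)^{1/\beta}$. It tends to $0$ as $t\to\infty$ in case (A), and as $t\to0$ in case (T). So there is $t_0>0$ such that
$$m(t)\le t+m(t/2)$$
for all $t\ge t_0$ in case (A), and for all $t\le t_0$ in case (T).

In case (A), iterate until the argument falls below $t_0$. In case (T), iterate indefinitely and use $m(t/2^n)\to0$. We obtain
$$\begin{aligned}&\text{(A)}\quad m(t)\le2t+m(t_0)&&\text{for all }t\ge0,\\&\text{(T)}\quad m(t)\le2t&&\text{for }0\le t\le t_0.\end{aligned}\tag{7}$$

### Step 3. Conclusion

Let $R\ge1$ in case (A), and let $R>0$ be sufficiently small in case (T), where $R=0$ is trivial. By the triangle inequality and (7),
$$d_0(p,q)\le2R,\qquad d(p,q)\le2m(R)\lesssim R.\tag{8}$$
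So (4) and (5) both apply at the scale $r=MR$, for a large fixed constant $M$.

In case (A), we have $E(r,\ell)\le r^{1-\alpha/\beta}$ for $\ell\le r$. Thus (4), (5) and (7) give
$$|d(p,q)-d_0(p,q)|\le2C_1(MR)^{1-\alpha/\beta}+m(t_0)\lesssim R^{1-\alpha/\beta},$$
because $R\ge1$ and $\alpha<\beta$. This proves (A).

In case (T), we have
$$E(r,\ell)=\ell^{1/\beta}(MR)^{1+(\alpha-1)/\beta}.$$
For small $R$, the argument of $m$ in (5) is at most $t_0$. Thus (4), (5) and (7) give
$$-C_1E\big(r,d(p,q)\big)\le d(p,q)-d_0(p,q)\le2C_1E\big(r,d_0(p,q)\big).$$
This is the two-sided bound in (T). Together with (8), it implies $|d(p,q)-d_0(p,q)|\lesssim R^{1+\alpha/\beta}$. So (T) holds for $R\le R_0$, for some $R_0>0$. ∎

## 6. Larger neighbourhoods in case (T)

This section is needed only to pass from a small ball to an arbitrary $K$ as in the theorem. Constants may now depend on $K$.

For $R\ge R_0$, the last bound in (T) holds because both distances are bounded on $K$. For the two-sided bound, it suffices to show that
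$$d(p,q)\lesssim d_0(p,q)^{1/\beta},\qquad d_0(p,q)\lesssim d(p,q)^{1/\beta}\qquad(p,q\in K).\tag{9}$$
Both distances are continuous on $K\times K$ and positive off the diagonal. By compactness, we may therefore assume that $|p-q|$ is small.

Put $a_t=p+t(q-p)$. By (1), the curve $\exp(a_t,a_t)$ in $G\times G_0$ has a control in $\mathfrak k$ of size $O(|p-q|)$. Apply Lemma 1(a) to this control, with the norm $N_1$ and starting point $0$. We get $(x,y)\in\mathfrak k$ of size $O(|p-q|)$ with
$$\exp q=\exp p\exp x,\qquad q=p*y.$$
Taylor's formula gives $x=J(p)(q-p)+O(|p-q|^2)$. Since $J$ is invertible on the compact set $K$, we have $|x|\asymp|p-q|$. The same argument in $G_0$ gives $|y|\asymp|p-q|$.

Since $x-y\in\mathfrak i$, we have $x_j=y_j$ for $j>\beta$. As $x$ and $y$ are small, (2) gives
$$\rho(x)\lesssim\rho(y)+|x|^{1/\beta}\lesssim\rho(y)+|y|^{1/\beta}\lesssim\rho(y)^{1/\beta}.$$
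By symmetry, $\rho(y)\lesssim\rho(x)^{1/\beta}$. Finally, $d_0(p,q)=\rho(y)$, and $d(p,q)=d(0,x)\asymp\rho(x)$ by the local case proved in Section 5. This gives (9) and completes the proof. ∎

## References

[Bel] A. Bellaïche, *The tangent space in sub-Riemannian geometry*, in Sub-Riemannian Geometry, Progr. Math. 144, Birkhäuser, 1996, 1–78.

[Ber] V. N. Berestovskii, *Homogeneous manifolds with intrinsic metric I*, Siberian Math. J. 29 (1988).

[BL] E. Breuillard and E. Le Donne, *On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry*, Proc. Natl. Acad. Sci. USA 110 (2013); arXiv:1204.1613.

[C] Y. Cornulier, *On sublinear bilipschitz equivalence of groups*, Ann. Sci. Éc. Norm. Supér. 52 (2019), 1201–1242.

[Go] R. Goodman, *Filtrations and asymptotic automorphisms on nilpotent Lie groups*, J. Differential Geom. 12 (1977), 183–196.

[Gu] Y. Guivarc'h, *Croissance polynomiale et périodes des fonctions harmoniques*, Bull. Soc. Math. France 101 (1973), 333–379.

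[H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[J] F. Jean, *Control of Nonholonomic Systems: from Sub-Riemannian Geometry to Motion Planning*, Springer, 2014.

[L] E. Le Donne, *Metric Lie Groups. Carnot–Carathéodory spaces from the homogeneous viewpoint*, arXiv:2410.07291.

[LNNR] E. Le Donne, L. Nalon, S. Nicolussi Golo and S.-Y. Ryoo, *Asymptotics of Riemannian Lie groups with nilpotency step 2*, arXiv:2503.00560.

[LNT] E. Le Donne, S. Nicolussi Golo and A. Tettamanti, *Quantitative versions of Pansu Asymptotic Theorem and of Mitchell Tangent Theorem*, arXiv:2601.21509.

[M] J. Mitchell, *On Carnot–Carathéodory metrics*, J. Differential Geom. 21 (1985), 35–45.

[P] P. Pansu, *Croissance des boules et des géodésiques fermées dans les nilvariétés*, Ergodic Theory Dynam. Systems 3 (1983), 415–445.

[ST] C. Sopio and F. Tripaldi, *An intrinsic criterion for Pansu differentials to be homomorphisms of nilpotent Lie groups*, arXiv:2611.32893.

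[T] K. Tashiro, *On the speed of convergence to the asymptotic cone for non-singular nilpotent groups*, arXiv:1902.10996.
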